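\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\eps}{\varepsilon}

\title{Many-body prethermalization from a single differential inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quantum spin system driven at high frequency $\nu$ is described for a very long time by a static local Hamiltonian. We give a short, self-contained proof of the normal form theorem of Abanin, De Roeck, Ho and Huveneers that underlies this fact. The drive is removed by a continuous flow, and all the bounds in the theorem are read off from one differential inequality, which involves only single commutators. The remainder is of order $\e^{-c\nu}$, at any spatial decay rate below the initial one. The same argument covers closed systems whose Hamiltonian is dominated by a number operator.
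\end{abstract}

\section{Introduction}

\subsection{Periodically driven systems}

An interacting lattice system with a $T$-periodic Hamiltonian $H(t)$ is expected to heat up eventually. If the frequency $\nu=2\pi/T$ is large compared with the local energy scales, however, the heating is extremely slow. Abanin, De Roeck, Ho and Huveneers \cite{ADHH} showed why: a periodic, quasilocal change of frame turns $H(t)$ into $\widehat D+\widehat V(t)$, where $\widehat D$ is static and the local terms of $\widehat V(t)$ are of order $\e^{-c\nu/\ln^3\nu}$, uniformly in the volume. Their results on heating and on local observables are consequences of this normal form.

The purpose of this paper is to prove the normal form theorem by a simpler method. The proof consists of Section~\ref{sec:flow} and the few lines of Section~\ref{sec:lemma}. It uses nothing beyond the basic theory of ordinary differential equations.

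\subsection{Heuristics and connection to closed systems}

Write $H=D+V$, with $D$ the time average. An infinitesimal change of frame with generator $A(t)$ changes $H$ by $[A,H]+\ii\partial_tA$. If we keep choosing $A=\ii\int_0^tV$ as $H$ changes, we obtain a flow in an auxiliary parameter $s$,
\[
\partial_sH=-V+[A,H].
\]
The first term damps the drive like $\e^{-s}$. The second is smaller by a factor $T$, but it merges overlapping local terms and so enlarges their supports.

To measure this effect, let $f(s,z)$ be the generating function of the sizes of the local terms at a site, a term with support $S$ being weighted by $z^{|S|}$. Such a term can be hit at $|S|$ sites, and a factor $|S|$ is a derivative in $z$. One therefore expects
\[
\partial_s f\lesssim T f\,\partial_zf .
\]
This is an inequality of Burgers type, and $f$ cannot grow if we lower $z$ at a speed of order $T$. We can afford to do so until $s$ is of order $\nu$, and by then the drive has been damped by $\e^{-c\nu}$.

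For a closed system with Hamiltonian $\nu N+H$, where $N$ is a sum of on-site terms with integer spectrum, the rotation generated by $\nu N$ takes the place of translation in time. The flow and its estimate are unchanged.

\subsection{Previous results}

The proof in \cite{ADHH} is an iteration of finite unitary transformations. It needs a bound on $\e^{\ad_Q}Z$, obtained from a cluster expansion, an induction along a sequence of norms, and a separate telescoping argument for the change of frame. Related results for few-body interactions were obtained from the Magnus expansion in \cite{KMS}. The iteration has since been extended in several directions \cite{EBN,EHD,HDR,GL}.

It is already known that the logarithm in the exponent can be removed: see Ho and De Roeck \cite{HDR} and, for closed systems, Gallone \cite{G}. The argument of \cite{G} is the most direct one we know. It does without a cluster expansion by using a bound on $j$-fold commutators from \cite{GL}, sums the resulting Lie series, and then runs the induction with equally spaced decay rates. The proof below needs no iterated commutators, no series and no induction.

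The flow itself is not new. For driven systems it is exactly the flow equation of Vogl, Laurell, Barr and Fiete \cite{VLBF}, a relative of Wegner's \cite{W}, which they proposed as a method for computing effective Hamiltonians. Replacing an averaging iteration by a flow, and controlling that flow by a majorant of Burgers type, is Treschev's method of continuous averaging in classical dynamics \cite{T1,T2}; see also \cite{X}. Norms whose parameter shrinks with time are familiar from abstract Cauchy--Kovalevskaya theorems \cite{Nish}. Our contribution is the volume-independent estimate for the flow of \cite{VLBF}, namely Lemma~\ref{lem:main} and the majorant \eqref{eq:m}, which gives the whole theorem at once.

\section{Results for driven systems}

\subsection{Setup}

Let $\Lambda\subset\mathbb Z^d$ be finite, with a copy of $\mathbb C^q$ at each site. The Hamiltonian $H(t)$ is Hermitian, bounded, measurable and $T$-periodic, and $\nu=2\pi/T$. Its propagator is the solution of $U(t)=1-\ii\int_0^tH(t')U(t')\,\dd t'$. We set
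\[
\langle Z\rangle:=\frac1T\int_0^TZ(t)\,\dd t,\qquad D:=\langle H\rangle,\qquad V:=H-D .
\]

\subsection{Locality and potentials}

Throughout, $S,S_1,S_2$ denote nonempty connected subsets of $\Lambda$. A \emph{potential} is a family $Z=(Z_S)$ of bounded, measurable, $T$-periodic functions, with $Z_S(t)$ an operator acting within $S$. We also write $Z$ for the operator $\sum_SZ_S$. The Hamiltonian is given as a potential with Hermitian terms. Linear operations act term by term, and the commutator of two potentials is
\begin{equation}\label{eq:comm}
[Q,Z]_S:=\sum_{\substack{S_1\cup S_2=S\\ S_1\cap S_2\neq\emptyset}}[Q_{S_1},Z_{S_2}] .
\end{equation}
Summing over $S$ gives the commutator of the operators. With the abbreviation $\|Z_S\|:=\sup_t\|Z_S(t)\|$, the norms of \cite{ADHH} are
\[
\|Z\|_\kappa:=\max_{x\in\Lambda}\sum_{S\ni x}\e^{\kappa|S|}\|Z_S\| .
\]

\subsection{General result}

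Fix decay rates $0<\kappa<\kappa_0$. We assume $V\ne0$, since otherwise there is nothing to prove, and put
\begin{equation}\label{eq:scales}
v:=\|V\|_{\kappa_0},\qquad \mu:=\|D\|_{\kappa_0}+\|V\|_{\kappa_0},\qquad
\nu_1:=\frac{64\pi\mu}{\e^{\kappa_0}-\e^{\kappa}} .
\end{equation}

\begin{theorem}\label{thm:driven}
Let $\nu\ge\nu_1$. There are Hermitian potentials $\widehat D$, $\widehat V(t)$ and unitaries $Y(t)$ such that $Y(t)U(t)$ is the propagator of $\widehat D+\widehat V(t)$, with the following properties.
\begin{enumerate}
\item $\widehat D$ is constant, $\widehat V$ and $Y$ are $T$-periodic, and $Y(t)=1$ for $t\in T\mathbb Z$.
\item $\|\widehat D-D\|_\kappa\le 3(\nu_1/\nu)\|V\|_{\kappa_0}$ and $\|\widehat V\|_\kappa\le3\,\e^{-\nu/\nu_1}\|V\|_{\kappa_0}$.
\item For every potential $Z$, the operator $YZY^*$ is given by a potential, depending linearly on $Z$, with $\|YZY^*-Z\|_\kappa\le3(\nu_1/\nu)\|Z\|_{\kappa_0}$.
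\end{enumerate}
\end{theorem}

The main theorem of \cite{ADHH} is phrased in terms of
\[
\nu_0:=\frac{54\pi}{\kappa_0^2}\bigl(\|D\|_{\kappa_0}+2\|V\|_{\kappa_0}\bigr),\quad
n_*:=\Bigl\lfloor\frac{\nu/\nu_0}{(1+\ln(\nu/\nu_0))^3}\Bigr\rfloor-2,\quad
\kappa_{n_*}:=\frac{\kappa_0}{1+\ln(n_*+1)} .
\]
We recover it as follows.

\begin{corollary}\label{cor}
If $\nu\ge\nu_0$ and $n_*\ge1$, the conclusion of Theorem~\ref{thm:driven} holds with the bounds
\begin{gather*}
\|\widehat D-D\|_{\kappa_{n_*}}\le6(\nu_0/\nu)\|V\|_{\kappa_0},\qquad
\|\widehat V\|_{\kappa_{n_*}}\le(2/3)^{n_*}\|V\|_{\kappa_0},\\
\|YZY^*-Z\|_{\kappa_{n_*}}\le6(\nu_0/\nu)\|Z\|_{\kappa_0}.
\end{gather*}
One can moreover take $Y=\e^{A_{n_*}}\cdots\e^{A_0}$ with anti-Hermitian potentials $A_j$, the potential of $YZY^*$ being $\e^{\ad_{A_{n_*}}}\cdots\e^{\ad_{A_0}}Z$.
\end{corollary}

Two conventions of \cite{ADHH} are made explicit here. The condition $\nu\ge\nu_0$ is imposed there in the course of the proof (Section~4.3). Also, the bound on $\widehat D-D$ is displayed there without the factor $\|V\|_{\kappa_0}$. This presupposes a unit of energy, because $\widehat D-D$ is an energy and $\nu_0/\nu$ is not; the proof in \cite{ADHH} produces the same factor. The further hypothesis $\nu\ge9\pi\|V\|_{\kappa_0}/\kappa_0$ of \cite{ADHH} will not be needed.

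\subsection{Physical consequences}

Choosing a site in each overlap in \eqref{eq:comm} bounds the operator norm of $[\widehat V(t),\widehat D]$ by $2|\Lambda|\|\widehat V\|_\kappa\|\widehat D\|_\kappa$, and $\|\widehat D\|_\kappa\le3\mu$. Theorem~\ref{thm:driven} therefore implies slow heating:
\[
\frac1{|\Lambda|}\,\|U^*(t)\widehat DU(t)-\widehat D\|\le18\,\mu v\,t\,\e^{-\nu/\nu_1},\qquad t\in T\mathbb N .
\]
For the approximation of local observables, which combines the normal form with a Lieb--Robinson bound, we refer to \cite{ADHH}.

\section{Results for time-independent systems}

\subsection{Setup}

Now let all potentials be constant in time. The Hamiltonian is $\nu N+H$, where $N=\sum_xN_x$ and each $N_x$ is a Hermitian operator at site $x$ with integer spectrum. With $T=2\pi/\nu$, define
\begin{equation}\label{eq:staticavg}
\tau_t(Z):=\e^{\ii t\nu N}Z\e^{-\ii t\nu N},\qquad \langle Z\rangle:=\frac1T\int_0^T\tau_t(Z)\,\dd t .
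\end{equation}
Thus $\langle Z\rangle$ is the part of $Z$ that commutes with $N$. As before, $D:=\langle H\rangle$ and $V:=H-D$, and $\nu_1$ is given by \eqref{eq:scales}.

\subsection{General result}

\begin{theorem}\label{thm:static}
Let $\nu\ge\nu_1$. There are Hermitian potentials $\widehat D,\widehat V$ and a unitary $Y$ such that
\[
Y(\nu N+H)Y^*=\nu N+\widehat D+\widehat V,\qquad[\widehat D,N]=0,\qquad\langle\widehat V\rangle=0,
\]
and items 2 and 3 of Theorem~\ref{thm:driven} hold. Corollary~\ref{cor} holds in this setting as well.
\end{theorem}

This contains Theorem~3.1 of \cite{ADHH}.

\section{Renormalization of Hamiltonians}\label{sec:flow}

\subsection{The flow equation}

For a potential $Q$ with $\langle Q\rangle=0$, let $(IQ)(t):=\ii\int_0^tQ(t')\,\dd t'$. This is $T$-periodic and vanishes on $T\mathbb Z$, and it is anti-Hermitian if $Q$ is Hermitian. Since every $t$ lies within $T/2$ of $T\mathbb Z$, the second of the following bounds holds; the first is clear:
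\begin{equation}\label{eq:basic}
\|\langle Z\rangle_S\|\le\|Z_S\|,\qquad\|(IQ)_S\|\le\tfrac T2\|Q_S\| .
\end{equation}
We let the potential $H$ evolve according to
\begin{equation}\label{eq:flow}
\partial_sH^s=[A^s,H^s]-V^s,\qquad H^0=H,
\end{equation}
where $D^s:=\langle H^s\rangle$, $V^s:=H^s-D^s$ and $A^s:=IV^s$. An arbitrary potential $Z$ is carried along by the linear equation
\begin{equation}\label{eq:Z}
\partial_sZ^s=[A^s,Z^s],\qquad Z^0=Z .
\end{equation}
As $\Lambda$ is finite, the right-hand side of \eqref{eq:flow} is the sum of a bounded linear and a bounded quadratic map on the real Banach space of Hermitian potentials. So there is a unique $C^1$ solution, which can be continued as long as it stays bounded, and $Z^s$ exists as long as $H^s$ does.

Writing $W^s:=[A^s,H^s]$ and splitting \eqref{eq:flow} into its average and the rest, we get
\begin{equation}\label{eq:split}
\partial_sD^s=\langle W^s\rangle,\qquad\partial_s(\e^sV^s)=\e^s\bigl(W^s-\langle W^s\rangle\bigr).
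\end{equation}

\subsection{A differential inequality}

For a family $m=(m_S)$ of nonnegative numbers, set
\[
\|m\|_\lambda:=\max_x\sum_{S\ni x}\e^{\lambda|S|}m_S,\qquad
(m*m)_S:=\sum_{\substack{S_1\cup S_2=S\\S_1\cap S_2\ne\emptyset}}m_{S_1}m_{S_2}.
\]
The following lemma is proved in Section~\ref{sec:lemma}.

\begin{lemma}\label{lem:main}
Let $m_S(s)\ge0$ be Lipschitz functions on a compact interval. Suppose that
\[
\partial_sm_S\le b\,(m*m)_S\quad\text{almost everywhere, for all }S,
\]
with $b=b(s)\ge0$ continuous. Let $\lambda(s)\ge0$ satisfy $\partial_s\e^{\lambda}=-8b$. If $\|m(s)\|_{\lambda(s)}\le3$ at the left endpoint, then $\|m(s)\|_{\lambda(s)}\le3$ on the whole interval.
\end{lemma}

\subsection{Bounds on transformed potentials}\label{sec:bounds}

Put $\eps:=\nu_1/\nu\le1$, so that
\begin{equation}\label{eq:budget}
\e^{\kappa_0}-\e^\kappa=32\,T\mu/\eps .
\end{equation}
By linearity we may take $\|Z\|_{\kappa_0}=1$. We work on any interval $[0,\sigma]$ with $\sigma\le1/\eps$ on which the flow exists. The idea is to divide each quantity by the size we expect it to have, and to add the results:
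\begin{equation}\label{eq:m}
m_S(s):=\frac{\|D_S\|}{\mu}+\frac{\e^s\|V^s_S\|}{v}+\frac{\|D^s_S-D_S\|}{\eps v}+\|Z_S\|+\frac{\|Z^s_S-Z_S\|}{\eps}.
\end{equation}
At $s=0$ the third and fifth terms vanish, so $\|m(0)\|_{\kappa_0}\le3$. From $v\le\mu$, $\eps\le1$ and \eqref{eq:basic},
\begin{equation}\label{eq:three}
\|H^s_S\|\le\mu\,m_S,\qquad\|Z^s_S\|\le m_S,\qquad\|A^s_S\|\le\tfrac T2v\,\e^{-s}m_S .
\end{equation}
Inserting these bounds in \eqref{eq:comm} gives
\[
\|W^s_S\|\le T\mu v\,\e^{-s}(m*m)_S,\qquad\|[A^s,Z^s]_S\|\le Tv\,\e^{-s}(m*m)_S .
\]
The norm of a $C^1$ function is Lipschitz on $[0,\sigma]$, and its derivative is almost everywhere at most the norm of the derivative. Hence \eqref{eq:Z} and \eqref{eq:split} yield
\begin{equation}\label{eq:mdot}
\partial_sm_S\le\Bigl(\frac{2\e^s}{v}+\frac1{\eps v}\Bigr)\|W^s_S\|+\frac1\eps\|[A^s,Z^s]_S\|
\le\underbrace{2T\mu\Bigl(1+\frac{\e^{-s}}\eps\Bigr)}_{=:\,b(s)}(m*m)_S .
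\end{equation}
Define $\lambda(s)$ by $\e^{\lambda(s)}=\e^{\kappa_0}-8\int_0^sb$. Since $\int_0^{1/\eps}b\le4T\mu/\eps$, equation \eqref{eq:budget} shows that $\lambda(s)\ge\kappa$ for $s\le1/\eps$. Lemma~\ref{lem:main} now gives
\begin{equation}\label{eq:apriori}
\|m(s)\|_\kappa\le3 .
\end{equation}
In particular $\|H^s_S\|\le3\mu$, whatever $\sigma$ is. So the flow exists on all of $[0,1/\eps]$, and \eqref{eq:apriori} holds there.

\subsection{Proof of Theorem \ref{thm:driven}}\label{sec:frame}

Let $Y^s(t)$ solve $\partial_sY^s=A^sY^s$ with $Y^0=1$. By the properties of $I$, it is unitary, $T$-periodic, and equal to $1$ on $T\mathbb Z$. As operators, $Z^s=Y^sZ(Y^s)^*$, because both sides solve \eqref{eq:Z}. Let $\widehat D$, $\widehat V$, $Y$ and the potential of $YZY^*$ be $D^s$, $V^s$, $Y^s$ and $Z^s$ at $s=1/\eps$. Then item 1 holds. Items 2 and 3 are \eqref{eq:apriori}, applied to the third, second and fifth terms of \eqref{eq:m}.

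It remains to check that the propagator $U^s(t)$ of $H^s(t)$ equals $Y^s(t)U(t)$. We omit the index $s$ in the next two formulas. The functions $A$ and $U$ are Lipschitz in $t$, and $\ii\partial_tA=-V$. So for almost every $t$,
\[
\partial_t(U^*AU)=-\ii\,U^*\bigl([A,H]-V\bigr)U=-\ii\,U^*(\partial_sH)U .
\]
Together with Duhamel's formula and $A(0)=0$, this gives
\[
\partial_sU(t)=-\ii\,U(t)\int_0^t\bigl(U^*(\partial_sH)U\bigr)(t')\,\dd t'=A(t)U(t).
\]
Thus $U^s(t)$ and $Y^s(t)U^0(t)$ solve the same equation in $s$ with the same initial value, and they coincide. \qed

\section{Proofs}

\subsection{Proof of Lemma \ref{lem:main}}\label{sec:lemma}

Write $z=\e^{\lambda(s)}\ge1$ and
\[
f_x:=\sum_{S\ni x}z^{|S|}m_S,\qquad g_x:=\sum_{S\ni x}|S|\,z^{|S|-1}m_S,\qquad F:=\max_xf_x=\|m\|_\lambda .
\]
If $S_1$ and $S_2$ overlap, then $|S_1\cup S_2|\le|S_1|+|S_2|-1$. If their union contains $x$, we may assume $x\in S_1$ at the cost of a factor $2$. Therefore
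\[
\sum_{S\ni x}z^{|S|}(m*m)_S\le2\sum_{S_1\ni x}z^{|S_1|-1}m_{S_1}\sum_{y\in S_1}\sum_{S_2\ni y}z^{|S_2|}m_{S_2}\le2Fg_x .
\]
Since $\partial_sz=-8b$, we obtain, almost everywhere,
\[
\partial_sf_x\le-8b\,g_x+2bFg_x=2b\,(F-4)\,g_x .
\]
As long as $F\le4$, every $f_x$ is thus nonincreasing, and so $F\le3$. Being continuous, $F$ never reaches $4$. \qed

\subsection{Proof for the time-independent setup}

Use the average \eqref{eq:staticavg} and, for $\langle Q\rangle=0$, put
\[
IQ:=\frac\ii T\int_0^Tt\,\tau_t(Q)\,\dd t .
\]
Because $N$ is a sum of on-site terms, $\tau_t$ preserves supports. So both operations act term by term and satisfy \eqref{eq:basic}, and $I$ maps Hermitian potentials to anti-Hermitian ones. The definition of the flow and Section~\ref{sec:bounds} therefore apply without change.

Integrating by parts, and using that $\tau_T$ is the identity,
\[
[\nu N,IQ]=\frac1T\int_0^Tt\,\partial_t\tau_t(Q)\,\dd t=Q-\langle Q\rangle=Q .
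\]
Hence \eqref{eq:flow} says that $\partial_s(\nu N+H^s)=[A^s,\nu N+H^s]$, that is,
\[
\nu N+H^s=Y^s(\nu N+H)(Y^s)^* .
\]
Taking $s=1/\eps$ as in Section~\ref{sec:frame} proves the first assertion of Theorem~\ref{thm:static}. The proof of Corollary~\ref{cor}, which follows, is valid in both settings. \qed

\subsection{Proof of Corollary \ref{cor}}

\emph{The constants.} Take $\kappa=2\kappa_0/3$, which exceeds $\kappa_{n_*}$. Then
\[
\e^{\kappa_0}-\e^\kappa\ge\frac{\kappa_0}{3}\,\e^\kappa\ge\frac{2\e}9\,\kappa_0^2,
\qquad\text{so}\qquad \nu_1\le\frac{288\pi\mu}{\e\,\kappa_0^2}\le2\nu_0 .
\]
The ratio $r=\nu/\nu_0\ge1$ satisfies $r\ge(n_*+2)(1+\ln r)^3$. This gives first $r\ge3$, then $r\ge24$, and then $r\ge64(n_*+2)$. Hence
\begin{equation}\label{eq:room}
1/\eps=\nu/\nu_1\ge32(n_*+2),
\end{equation}
and the three bounds follow from those in Theorem~\ref{thm:driven}.

\medskip\noindent
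\emph{The product form.} This serves only to match the wording of \cite{ADHH}. We hold the generator fixed on unit intervals. For $n=0,\dots,n_*$ and $s\in[n,n+1]$, replace \eqref{eq:flow} by the linear equation
\[
\partial_sH^s=[A_n,H^s]-V^n,\qquad A_n:=IV^n ,
\]
where $V^n$ is the value of $V^s$ at $s=n$, and put $A^s:=A_n$ on this interval. The identification of $Y^s$ as the change of frame is unaffected. At $s=n_*+1$, both $Y^s$ and $Z^s$ have the stated product form.

On $[n,n+1]$ we still have $\partial_sD^s=\langle W^s\rangle$, while
\[
V^s=(n+1-s)V^n+R^s,\qquad R^s:=\int_n^s\bigl(W^u-\langle W^u\rangle\bigr)\,\dd u .
\]
In \eqref{eq:m}, replace $\e^s\|V^s_S\|$ by $\e^n\|V^n_S\|+\e^{n+1}\|R^s_S\|$. Then \eqref{eq:three} holds with $\e^{-n}$ in place of $\e^{-s}$, and the computation \eqref{eq:mdot} gives $b=2T\mu(\e+\e^{-n}/\eps)$. Since $R^{n+1}=V^{n+1}$, the function $m_S$ can only jump down when we pass to the next interval. By \eqref{eq:room},
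\[
\int_0^{n_*+1}b\le\frac{2T\mu}{\eps}\Bigl(\frac{\e}{32}+\frac\e{\e-1}\Bigr)\le\frac{4T\mu}\eps .
\]
So Lemma~\ref{lem:main}, applied on the successive intervals, gives $\|m(n_*+1)\|_\kappa\le3$. The bounds on $\widehat D-D$ and $YZY^*-Z$ follow as before, and $\|\widehat V\|_\kappa\le3\e^{-n_*-1}v\le(2/3)^{n_*}v$. \qed

\begin{thebibliography}{99}

\bibitem{ADHH} D.~Abanin, W.~De Roeck, W.~W.~Ho and F.~Huveneers. A rigorous theory of many-body prethermalization for periodically driven and closed quantum systems. \emph{Commun. Math. Phys.} 354 (2017), 809--827. arXiv:1509.05386.

\bibitem{EBN} D.~V.~Else, B.~Bauer and C.~Nayak. Prethermal phases of matter protected by time-translation symmetry. \emph{Phys. Rev. X} 7 (2017), 011026.

\bibitem{EHD} D.~V.~Else, W.~W.~Ho and P.~T.~Dumitrescu. Long-lived interacting phases of matter protected by multiple time-translation symmetries in quasiperiodically driven systems. \emph{Phys. Rev. X} 10 (2020), 021032.

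\bibitem{G} M.~Gallone. On exponentially long prethermalization timescales in isolated quantum systems. arXiv:2604.13781 (2026).

\bibitem{GL} M.~Gallone and B.~Langella. Prethermalization and conservation laws in quasi-periodically-driven quantum systems. arXiv:2306.14022 (2023).

\bibitem{HDR} W.~W.~Ho and W.~De Roeck. A rigorous theory of prethermalization without temperature. arXiv:2011.14583 (2020).

\bibitem{KMS} T.~Kuwahara, T.~Mori and K.~Saito. Floquet--Magnus theory and generic transient dynamics in periodically driven many-body quantum systems. \emph{Ann. Phys.} 367 (2016), 96--124.

\bibitem{Nish} T.~Nishida. A note on a theorem of Nirenberg. \emph{J. Differential Geom.} 12 (1977), 629--633.

\bibitem{T1} D.~Treschev. Continuous averaging in dynamical systems. arXiv:math/0304459 (2003).

\bibitem{T2} D.~Treschev. Normalization flow in the presence of a resonance. arXiv:2404.07043 (2024).

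\bibitem{VLBF} M.~Vogl, P.~Laurell, A.~D.~Barr and G.~A.~Fiete. Flow equation approach to periodically driven quantum systems. \emph{Phys. Rev. X} 9 (2019), 021037. arXiv:1808.01697.

\bibitem{W} F.~Wegner. Flow-equations for Hamiltonians. \emph{Ann. Physik} 3 (1994), 77--91.

\bibitem{X} J.~Xue. Continuous averaging proof of the Nekhoroshev theorem. arXiv:1210.3884 (2012).

\end{thebibliography}

\end{document}
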